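\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\BN}{\mathit{BN}}
\newcommand{\SL}{\mathit{sl}}
\newcommand{\tb}{\mathit{tb}}
\newcommand{\rot}{\mathit{rot}}

\begin{document}

\title{Twists, braid axes and Plamenevskaya's invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is not known whether Plamenevskaya's class $\psi$ in Khovanov homology distinguishes any two transverse links with the same classical invariants. We give a negative answer in two settings, but we do not settle the general question. First, a link braided about both components of a negative Hopf link determines two closed braids. If they have the same number of strands, they have the same filtered Plamenevskaya invariant over $\Z$. Otherwise, $\psi$ vanishes for the braid with more strands. Second, suppose that the mirror image of a knot $K$ comes within $2$ of Rasmussen's bound on the self-linking number. Then, in characteristic other than $2$, the class $\psi$ of every transverse representative of $K$ is determined by its self-linking number.
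\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Plamenevskaya \cite{Pla} attached to a transverse link $T$ in the standard contact $3$-sphere a class $\psi(T)$ in Khovanov homology \cite{Kho1}. A transverse invariant is called \emph{effective} if it separates two transverse links with the same smooth type and the same self-linking number $\SL$. The corresponding invariant in knot Floer homology is effective \cite{NOT}. For $\psi$ the question is open \cite{LNS,Mar,Zha}.

R. Lipshitz, L. Ng and S. Sarkar \cite{LNS} lifted $\psi$ to a class in Bar-Natan homology, which we denote by $\beta$, and proved that it is unchanged by negative flypes. They also showed that, when $2$ is invertible, $\psi$ agrees on transverse knots which become isotopic after one stabilization.\footnote{Some transverse knots with equal classical invariants need arbitrarily many stabilizations to become isotopic \cite{ELT}.} G. Martin \cite{Mar} proved that a closed $3$-braid has $\psi\neq 0$ exactly when $\SL=s-1$, where $s$ is Rasmussen's invariant \cite{Ras}.

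In this paper we prove two further results of this kind. They are partial answers: the effectiveness problem itself remains open.

Theorem \ref{hopf} concerns a link which is a closed braid about each component of a negative Hopf link. We show that passing from one axis to the other preserves $\beta$, up to the power of the Bar-Natan variable $H$ dictated by the gradings. There is no restriction on the number of strands or on the crossings. The class of such links is closed under twisting and under braided satellites.

The method has a point in common with work of S. Mukherjee, J. H. Przytycki, M. Silvero, X. Wang and S. Y. Yang \cite{MPSWY}. They place a link in a family obtained by adding twists, and use the long exact sequence of a crossing to carry torsion from one member to the others. We use one map of the same sequence to carry a consequence of the \emph{absence} of torsion. The difference of two transverse classes is $H$-torsion. We add twists which are compatible with both axes until we reach a Legendrian link, and there Ng's bound \cite{Ng} leaves no room for such torsion.

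Theorem \ref{mirror} applies to all transverse representatives of a knot $K$. It shows that the difference of two transverse classes is annihilated by $H^{d}$, where $2d$ is the defect of the inequality $\SL\leq s-1$ for the mirror image of $K$. Consequently, in characteristic other than $2$, $\psi$ is not effective on any knot with $d\leq 1$.

In Section \ref{prelim} we fix notation and state the results which we quote. Section \ref{main} treats links with two axes. Section \ref{mirrorsection} treats the mirror image, and closes with a problem on braids whose positive solution would show that the rational class $\psi$ is never effective.

\section{Preliminaries}\label{prelim}

Let $\mathcal A=\Z[H][X]/(X^2-HX)$ and put $Y=X-H$, so that $XY=0$. This is a Frobenius algebra with
$$\Delta(1)=X\otimes 1+1\otimes X-H\,1\otimes 1,\qquad \Delta(X)=X\otimes X,\qquad \varepsilon(1)=0,\qquad \varepsilon(X)=1.$$
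For an oriented diagram $D$, let $C(D)$ be the associated complex and $\BN^{i,j}(D)$ its homology \cite{BN,Kho2}. Here $i$ is the homological grading, $j$ is the quantum grading, and $H$ has bidegree $(0,-2)$. Setting $H=0$ gives unreduced Khovanov homology, so there is an exact sequence
\begin{equation}\label{bockstein}
\Kh^{i-1,j-2}(D)\longrightarrow \BN^{i,j}(D)\stackrel{H}{\longrightarrow}\BN^{i,j-2}(D)\longrightarrow \Kh^{i,j-2}(D).
\end{equation}

Color the regions of $D$ in checkerboard fashion, with the unbounded region white. The \emph{label} of a point on an edge of $D$ is $X$ if the region on its left is black, and $Y$ otherwise. The label is constant along each Seifert circle, and it changes whenever a strand passes a crossing. The tensor product of the labels of the Seifert circles is a cycle, whose class we denote by $\beta(D)$. Interchanging $X$ and $Y$ gives a class $\bar\beta(D)$.

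If $D$ has writhe $w$ and $r$ Seifert circles, put $\SL(D)=w-r$. Then $\beta(D)$ has bidegree $(0,\SL(D))$. For a closed braid, $\SL(D)$ is the self-linking number, and the image of $\beta(D)$ in $\Kh(D)$ is $\psi(D)$. Setting $H=1$ identifies $\beta$ and $\bar\beta$ with the filtered invariants $\psi^{\pm}$ of \cite{LNS}.

Let $v$ be a negative crossing of $D$, and let $D_B$ be its $B$-smoothing, which is the oriented one. The long exact sequence of $v$ contains the map
$$\alpha_*\colon \BN^{i,j}(D_B)\longrightarrow \BN^{i,j-1}(D)$$
induced by the inclusion of the states with a $B$-marker at $v$. It is the map of the saddle cobordism along the half-twisted band at $v$. The two diagrams have the same Seifert circles, so
\begin{equation}\label{alpha}
\alpha_*\beta(D_B)=\pm\beta(D).
\end{equation}
Up to a Reidemeister II move, $D_B$ is obtained from $D$ by adding one positive half twist next to $v$, that is, by a $t_1$-move.

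We shall use the following four results.

\begin{theorem}[\cite{BN}]\label{functorial}
A link cobordism in $\mathbb R^3\times[0,1]$ induces a map on $\BN$ which, up to sign, depends only on its isotopy class relative to the boundary.
\end{theorem}

\begin{theorem}[\cite{San}]\label{sano}
\
\begin{enumerate}
\item Let $D'$ and $D$ differ by a Reidemeister move, with induced map $f\colon\BN(D')\to\BN(D)$. If $\SL(D')-\SL(D)=2k\geq 0$, then $\beta(D)=\pm H^kf\beta(D')$. The same holds for $\bar\beta$.
\item Let $D$ be a knot diagram and let $\F$ be a field of characteristic other than $2$. After inverting $H$, the classes $\beta(D)$ and $\bar\beta(D)$ form a basis of $\BN(D;\F)$. If $H^m$ is the largest power of $H$ dividing $\beta(D)$ modulo torsion, then Rasmussen's invariant over $\F$ is $s=2m+\SL(D)+1$.
\end{enumerate}
\end{theorem}

By part (1), the relation $\beta(D)=\pm H^kf\beta(D')$ holds after inverting $H$ for the map $f$ of any isotopy. It holds without inverting $H$ when the isotopy consists of braid isotopies and positive stabilizations and destabilizations. These moves generate transverse isotopy \cite{OS,Wri}.

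\begin{theorem}[\cite{Ng}]\label{ng}
If $D$ represents the link type of a Legendrian link $\Lambda$, then $\Kh^{i,j}(D;\Z)=0$ whenever $j-i<\tb(\Lambda)$.
\end{theorem}

\begin{theorem}[\cite{DP}, see also \cite{LM}]\label{dp}
Let $b$ and $b'$ be braids whose closures have the same oriented link type. Then some braid is obtained from $b$ by conjugations and positive stabilizations and destabilizations, and also from $b'$ by conjugations and negative stabilizations and destabilizations.
\end{theorem}

\begin{lemma}\label{notorsion}
In the setting of Theorem \ref{ng}, let $j\leq\tb(\Lambda)$. Then no nonzero element of $\BN^{0,j}(D)$ is annihilated by a power of $H$.
\end{lemma}

\begin{proof}
For $j'\leq j$ we have $(j'-2)-(-1)<\tb(\Lambda)$, so $\Kh^{-1,j'-2}(D)=0$. By \eqref{bockstein}, multiplication by $H$ is injective on $\BN^{0,j'}(D)$ for every $j'\leq j$.
\end{proof}

The next lemma is the algebraic form of the result of \cite{LNS} on one stabilization.

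\begin{lemma}\label{slack}
Let $\F$ be a field of characteristic other than $2$. If $u\in\BN(D;\F)$ and $Hu=0$, then $u$ maps to zero in $\Kh(D;\F)$.
\end{lemma}

\begin{proof}
Put $U=X-H/2$. Then
$$U^2=H^2/4,\qquad \Delta(1)=U\otimes1+1\otimes U,\qquad \Delta(U)=U\otimes U+(H^2/4)\,1\otimes1.$$
Hence the $\F[H^2]$-span $C_0$ of the tensor words in $1$ and $U$ is a subcomplex, and $C(D;\F)=C_0\oplus HC_0$. Write $u=u_0+Hu_1$ with $u_0$ and $u_1$ in the homology of $C_0$. The component of $Hu$ in the second summand is $Hu_0$, and $H\colon C_0\to HC_0$ is an isomorphism of complexes. So $u_0=0$, and $u$ is divisible by $H$.
\end{proof}

\section{Transverse invariants of links with two axes}\label{main}

We begin with the twisting argument in a general form.

\begin{theorem}\label{twisting}
Let $D_1$ and $D_2$ be oriented diagrams, each with $N$ marked negative crossings, and suppose that $\SL(D_2)-\SL(D_1)=2k\geq0$. Let $D_1^0$ and $D_2^0$ be obtained by a $t_1$-move at every marked crossing, that is, by smoothing these crossings. Assume the following.
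\begin{enumerate}
\item An isotopy of $\mathbb R^3$ takes the link of $D_2^0$, together with its $N$ half-twisted bands, to the link of $D_1^0$ with its $N$ bands.
\item This link has a Legendrian representative $\Lambda$ with $\tb(\Lambda)\geq\SL(D_1^0)$.
\end{enumerate}
Then $\beta(D_1)=\pm H^kf\beta(D_2)$, where $f\colon\BN(D_2)\to\BN(D_1)$ is induced by the isotopy. The same holds for $\bar\beta$.
\end{theorem}

\begin{proof}
Let $f^0\colon\BN(D_2^0)\to\BN(D_1^0)$ be induced by the same isotopy. Since $\SL(D_i^0)=\SL(D_i)+N$, Theorem \ref{sano}(1) gives a sign for which
$$t=\beta(D_1^0)\mp H^kf^0\beta(D_2^0)$$
vanishes after inverting $H$. The class $t$ has bidegree $(0,\SL(D_1^0))$. So $t=0$ by assumption (2) and Lemma \ref{notorsion}.

Let $a_i\colon\BN(D_i^0)\to\BN(D_i)$ be the composite of the $N$ maps $\alpha_*$. By assumption (1), the cobordisms which induce $a_1f^0$ and $fa_2$ are isotopic relative to the boundary. Hence $a_1f^0=\pm fa_2$ by Theorem \ref{functorial}. Apply $a_1$ to the equation $t=0$ and use \eqref{alpha}.
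\end{proof}

\subsection{Doubly braided links}

Regard $S^3$ as the unit sphere in $\mathbb C^2$. Away from the circles $\{z_1=0\}$ and $\{z_2=0\}$ we use the coordinates $\theta_1=\arg z_1$, $\theta_2=\arg z_2$ and $\rho=|z_2|^2\in(0,1)$. The standard contact form is
$$\lambda=(1-\rho)\,d\theta_1+\rho\,d\theta_2.$$
A link on which $d\theta_1>0$ is a closed braid about $\{z_1=0\}$. Shrinking $\rho$ towards $0$ turns it into the associated transverse link.

The map $J(z_1,z_2)=(\bar z_2,\bar z_1)$ lies in $SO(4)$, so it is isotopic to the identity. It satisfies
$$J(\theta_1,\theta_2,\rho)=(-\theta_2,-\theta_1,1-\rho),\qquad J^*\lambda=-\lambda.$$

\begin{definition}
An oriented link $L$ which misses the two circles is \emph{doubly braided} if $d\theta_1>0$ and $d\theta_2<0$ along $L$. Then $L$ and $J(L)$ are both closed braids about $\{z_1=0\}$. We denote them by $b_1$ and $b_2$, and their numbers of strands by $n_1$ and $n_2$. We say that $b_1$ and $b_2$ differ by an \emph{axis switch}.
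\end{definition}

Thus $b_2$ is the link $L$ viewed as a braid about $\{z_2=0\}$. When both axes are oriented so as to link $L$ positively, they form a negative Hopf link.

\begin{lemma}\label{strands}
We have $\SL(b_2)-\SL(b_1)=2(n_1-n_2)$.
\end{lemma}

\begin{proof}
Let $c(z_1,z_2)=(z_1,\bar z_2)$. On $c(L)$ both $d\theta_1$ and $d\theta_2$ are positive. So $c(L)$ is transverse, and it stays transverse while $\rho$ shrinks. It therefore represents the mirror braid of $b_1$. In the same way, $cJ(L)$ represents the mirror braid of $b_2$.

The link $cJ(L)$ is the image of $c(L)$ under the unitary map $(z_1,z_2)\mapsto(z_2,z_1)$, so these two transverse links are isotopic. If $w_i$ is the writhe of $b_i$, this gives $-w_1-n_1=-w_2-n_2$, and the formula follows.
\end{proof}

\begin{theorem}\label{hopf}
Let $b_1$ and $b_2$ differ by an axis switch, with $n_1\geq n_2$. Then there is an isotopy whose induced map $f$ satisfies
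$$\beta(b_1)=\pm H^{n_1-n_2}f\beta(b_2)\qquad\text{and}\qquad\bar\beta(b_1)=\pm H^{n_1-n_2}f\bar\beta(b_2)$$
over $\Z[H]$. In particular, $\psi(b_1)=\pm f\psi(b_2)$ if $n_1=n_2$, and $\psi(b_1)=0$ if $n_1>n_2$.
\end{theorem}

\begin{proof}
Project $L$ to the torus with coordinates $(\theta_1,\theta_2)$. After a small perturbation, the image is an immersed curve with only transverse double points, and these have distinct values of $\theta_1$ and distinct values of $\theta_2$. Along the curve put
$$\mu=\frac{\dot\theta_1}{\dot\theta_1-\dot\theta_2}\in(0,1).$$
The value of $\lambda$ on the tangent vector of $L$ is
\begin{equation}\label{lambda}
(\dot\theta_1-\dot\theta_2)(\mu-\rho).
\end{equation}
The two branches at a double point have different values of $\mu$. Call the crossing \emph{good} if the branch with the larger $\mu$ also has the larger $\rho$, and \emph{bad} otherwise. The map $J$ replaces $(\mu,\rho)$ by $(1-\mu,1-\rho)$, so it preserves this distinction.

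We first show that a bad crossing is a negative crossing of both braids. A page $\{\theta_1=\mathrm{const}\}$ is a disc with coordinate $z_2$. At a crossing, two strands lie on the same ray of the page, and no other strand lies on that ray. The angular velocity of a strand is $d\theta_2/d\theta_1=-(1-\mu)/\mu$, which increases with $\mu$. So at a bad crossing the outer strand has the smaller angular velocity, and the two strands pass each other clockwise. This is the inverse of the half twist along the radial segment between them.\footnote{The counterclockwise sense is the positive one, since the curves $z_2=\pm\epsilon e^{i\theta_1}$ form a positive Hopf link.}

Let $L^0$ be obtained from $L$ by smoothing all $N$ bad crossings of the torus diagram. The smoothings can be made so that $L^0$ is again doubly braided. Denote its braids by $b_1^0$ and $b_2^0$. Near each bad crossing, trivialize the pages so that the radial segment joins two adjacent punctures. We obtain a word
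$$u_0\,\sigma_{i_1}^{-1}\,u_1\cdots\sigma_{i_N}^{-1}\,u_N$$
for $b_1$, in which the displayed letters are the bad crossings and $u_0u_1\cdots u_N$ represents $b_1^0$. The same argument applies to $J(L)$.

The map $J$ carries $L^0$ and its $N$ bands to $J(L^0)$ and its $N$ bands. It is isotopic to the identity, and an isotopy of a link with bands can be made to miss a point of $S^3$. Thus assumption (1) of Theorem \ref{twisting} holds.

Next let $\Lambda$ be the link with the same projection as $L^0$ and with $\rho=\mu$. It is embedded, and it is Legendrian by \eqref{lambda}. All crossings of $L^0$ are good, so linear interpolation of $\rho$ is an isotopy from $L^0$ to $\Lambda$ through doubly braided links.

By \eqref{lambda} again, the links given by $\rho=\tau\mu$ with $0<\tau<1$ are positively transverse. For $\tau$ near $1$ such a link is the positive transverse push-off of $\Lambda$, and for $\tau$ near $0$ it is the transverse link of $b_1^0$. Therefore
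$$\SL(b_1^0)=\tb(\Lambda)-\rot(\Lambda).$$
The same reasoning applies to $J(\Lambda)$. The map $J$ preserves the contact planes and reverses their orientation, so it preserves $\tb$ and changes the sign of $\rot$. Hence
$$\SL(b_2^0)=\tb(\Lambda)+\rot(\Lambda).$$

We have $\SL(b_i^0)=\SL(b_i)+N$. So Lemma \ref{strands} gives $\rot(\Lambda)=n_1-n_2\geq0$, and therefore $\SL(b_1^0)\leq\tb(\Lambda)$. This is assumption (2), and Theorem \ref{twisting} applies with $k=n_1-n_2$. The statements about $\psi$ follow by setting $H=0$.
\end{proof}

\subsection{Families obtained by twisting}

The definition of a doubly braided link involves only its projection to the torus. This gives the following corollary.

\begin{corollary}\label{families}
Let $L$ be doubly braided with $n_1=n_2$. Modify $L$ by any sequence of the following operations.
\begin{enumerate}
\item Perform a $t_k$-move, for any $k\in\Z$, at a crossing of the torus diagram.
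\item Insert an arbitrary braid into a bundle of parallel strands of the torus diagram.
\item Replace every strand by the same number of parallel copies.
\end{enumerate}
Then the two closed braids determined by the resulting link have the same self-linking number and the same invariants $\beta$, $\bar\beta$ and $\psi$.
\end{corollary}

\begin{proof}
Each operation can be drawn inside a thin neighborhood of the projection, with all tangent directions in the quadrant $\dot\theta_1>0>\dot\theta_2$. Operations (1) and (2) preserve $n_1$ and $n_2$, and operation (3) multiplies both by the same integer. Apply Lemma \ref{strands} and Theorem \ref{hopf}.
\end{proof}

\begin{remark}
By the toroidal form of grid diagrams \cite{BG}, every Legendrian link is Legendrian isotopic to a doubly braided one. Its two braids represent its transverse push-off and the push-off of its Legendrian mirror. These can be different transverse knots even when the rotation number is zero \cite{NOT}. So an axis switch can change the transverse type while preserving the classical invariants.
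\end{remark}

\begin{corollary}\label{chains}
Let $T$ and $T'$ be transverse links with self-linking number $q$. Suppose that they are joined by a sequence of transverse isotopies, transverse stabilizations and destabilizations, and axis switches.
\begin{enumerate}
\item If every link in the sequence has $\SL\geq q$, then $T$ and $T'$ have the same invariant $\beta$ over $\Z[H]$.
\item If every link in the sequence has $\SL\geq q-2$, then $T$ and $T'$ have the same invariant $\psi$ over every field of characteristic other than $2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $q_0=q$ in case (1) and $q_0=q-2$ in case (2). To each link $S$ of the sequence assign the class $H^{(\SL(S)-q_0)/2}\beta(S)$. By Theorems \ref{sano}(1) and \ref{hopf}, consecutive classes correspond up to sign. This proves (1). In case (2), the classes $H\beta(T)$ and $H\beta(T')$ correspond, and Lemma \ref{slack} finishes the proof.
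\end{proof}

\section{Transverse invariants and the mirror image}\label{mirrorsection}

In this section $K$ is a knot with mirror image $\overline K$, and coefficients lie in a field $\F$ of characteristic other than $2$. Let $\overline{\SL}$ denote the maximal self-linking number, and put
$$d(K)=\tfrac12\bigl(s(\overline K)-1-\overline{\SL}(\overline K)\bigr)\geq0.$$
For example, $d(K)=0$ when $\overline K$ is quasipositive \cite{Pla}.

For a point $p$ on an edge of a diagram $D$, let $x_p$ be the chain map which multiplies the circle through $p$ by the label of $p$. Suppose that $p$ and $p'$ lie on the same strand, on the two sides of a crossing. Then the sum of the multiplications by $X$ at $p$ and at $p'$ is homotopic to $H$ \cite{Ali,HN}. The labels of $p$ and $p'$ differ, so $x_p\simeq-x_{p'}$.

For a knot, therefore, all the maps $x_p$ induce the same operator $x$ on $\BN(D)$ up to sign. Choosing $p$ away from a Reidemeister move shows that $x$ commutes up to sign with the map of any isotopy.

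Now let $D$ be the closure of an $n$-braid with writhe $w$, and let $y_1,\dots,y_n$ be the labels of its Seifert circles in order. They alternate between $X$ and $Y$. Define $\varphi\colon C(D)\to\F[H]$ by
$$\varphi(a_1\otimes\cdots\otimes a_n)=\prod_{i=1}^n\varepsilon(y_ia_i)$$
on the oriented resolution, and by zero on all other resolutions. The pairing $\varepsilon(ab)$ identifies the complex of the mirror diagram with the dual of $C(D)$. Under this identification $\varphi$ is, up to sign, the cycle which defines $\beta$ for the mirror diagram. In particular, $\varphi$ is a cocycle.

\begin{lemma}\label{dots}
Let $D$ be the closure of an $n$-braid with writhe $w$, representing $K$.
\begin{enumerate}
\item $\varphi(a)\,\beta(D)=\pm H^{n-1}xa$ for all $a\in\BN(D)$.
\item $\varphi(\beta(D))=\pm H^n$ and $\varphi(\bar\beta(D))=0$.
\item $\varphi(\BN(D))=H^{e}\,\F[H]$, where $2e=s(\overline K)-1+w+n$.
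\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $p_1,\dots,p_n$ be the top endpoints of the braid, and put $\Pi=x_{p_1}\cdots x_{p_n}$. In any resolution other than the oriented one, the resolved braid contains an arc joining two adjacent points $p_i$ and $p_{i+1}$. Since $y_iy_{i+1}=XY=0$, the map $\Pi$ vanishes on that resolution.

For $y\in\{X,Y\}$ and $a\in\mathcal A$ we have $ya=\varepsilon(ya)\,y$. Hence $\Pi(a)=\varphi(a)\,y_1\otimes\cdots\otimes y_n$ for every chain $a$. On the other hand, $X^2=HX$ and $Y^2=-HY$, so $\Pi\simeq\pm x_{p_1}^n=\pm H^{n-1}x_{p_1}$.

(2) This follows from $\varepsilon(X^2)=H$, $\varepsilon(Y^2)=-H$ and $XY=0$.

(3) By the universal coefficient theorem, the homology of the mirror diagram modulo torsion is $\operatorname{Hom}_{\F[H]}(\BN(D),\F[H])$. So $H^e$ is the largest power of $H$ dividing the class $\beta$ of the mirror diagram modulo torsion. That diagram has $\SL=-w-n$. Apply Theorem \ref{sano}(2).
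\end{proof}

\begin{theorem}\label{mirror}
Let $D_1$ and $D_2$ be closed braid diagrams of $K$ with $\SL(D_2)-\SL(D_1)=2k\geq0$. Let $f\colon\BN(D_2)\to\BN(D_1)$ be induced by any isotopy. Then, for one choice of sign,
$$H^{d(K)}\bigl(\beta(D_1)\mp H^kf\beta(D_2)\bigr)=0.$$
\end{theorem}

\begin{proof}
Choose a braid $b'$ representing $K$ whose mirror attains $\overline{\SL}(\overline K)$. Conjugations and negative stabilizations preserve $w+n$. So by Theorem \ref{dp}, each $D_i$ is transversely isotopic to a closed braid with
$$w_i+n_i=-\overline{\SL}(\overline K).$$
Transverse isotopy preserves $\beta$, and $f$ is arbitrary, so we may assume that $D_1$ and $D_2$ satisfy this equation. Then $k=n_1-n_2$, and the exponent in Lemma \ref{dots}(3) equals $d=d(K)$ for both diagrams.

Let $\varphi_i$ be the cocycle of $D_i$. We claim that $\varphi_1f=\pm\varphi_2$ on $\BN(D_2)$. Both maps take values in $\F[H]$, so they may be compared after inverting $H$, on the basis $\beta(D_2),\bar\beta(D_2)$. By Theorem \ref{sano}(1) and Lemma \ref{dots}(2), both vanish on $\bar\beta(D_2)$, and
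$$\varphi_1f\beta(D_2)=\pm H^{n_1-k}=\pm H^{n_2}=\pm\varphi_2\beta(D_2).$$
This proves the claim.

Now choose $a\in\BN(D_2)$ with $\varphi_2(a)=H^d$. Lemma \ref{dots}(1), applied to $a$ and to $fa$, gives
$$H^d\beta(D_2)=\pm H^{n_2-1}xa,\qquad H^d\beta(D_1)=\pm H^{n_1-1}xfa.$$
Since $f$ commutes with $x$ up to sign, the theorem follows.
\end{proof}

\begin{corollary}\label{noteffective}
Suppose that $\overline{\SL}(\overline K)\geq s(\overline K)-3$, that is, $d(K)\leq1$. Let $T$ and $T'$ be transverse representatives of $K$.
\begin{enumerate}
\item If $\SL(T)=\SL(T')$, then every isotopy from $T'$ to $T$ takes $\psi(T')$ to $\pm\psi(T)$. If $d(K)=0$, it also takes $\beta(T')$ to $\pm\beta(T)$.
\item $\psi(T)\neq0$ if and only if $\SL(T)=s(K)-1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Theorem \ref{mirror} and Lemma \ref{slack}.

For (2), represent $T$ by an $n$-braid as in the proof of Theorem \ref{mirror}, and put $2m=s(K)-1-\SL(T)$. Since $s(\overline K)=-s(K)$, we have $m+d=n-1$. That proof provides a class $a$ with $H^d\beta(T)=\pm H^{m+d}xa$. As $d\leq1$, the class $\beta(T)\mp H^mxa$ is annihilated by $H$. If $m>0$, Lemma \ref{slack} gives $\psi(T)=0$. If $m=0$, then $\beta(T)$ is not divisible by $H$ by Theorem \ref{sano}(2), so $\psi(T)\neq0$ by \eqref{bockstein}.
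\end{proof}

\begin{remark}
For a closed $3$-braid representing $K$, the exponents $m$ and $e$ of Theorem \ref{sano}(2) and Lemma \ref{dots}(3) add up to $2$. So either the braid has $\SL=s-1$, or $d(K)\leq1$. Thus Corollary \ref{noteffective} recovers Martin's theorem \cite{Mar} for knots over $\F$. In the second case it also applies to all other transverse representatives of $K$, on any number of strands.
\end{remark}

Our arguments do not reach an arbitrary pair of transverse representatives, because we do not know how to choose twists which are compatible with two arbitrary braid axes. By Corollary \ref{chains}(2), a positive answer to the first question below would imply that $\psi$ is not effective over $\mathbb Q$.

\begin{problem}
Let $T$ and $T'$ be transverse links with the same smooth type and the same self-linking number $q$.
\begin{enumerate}
\item Can they be joined by transverse isotopies, stabilizations, destabilizations and axis switches, through links with $\SL\geq q-2$?
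\item Is there an isotopy under which $H\beta(T)$ and $H\beta(T')$ correspond?
\end{enumerate}
\end{problem}

\end{document}
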